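\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}

\title[A short proof of the ASIP for intermittent systems]{A short proof of the almost sure invariance principle for non-stationary intermittent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Su's almost sure invariance principle (ASIP) for sequential compositions of Pomeau--Manneville maps. One Lindeberg estimate and Kantorovich duality couple the whole trajectory with a Gaussian sequence. No Skorokhod embedding, maximal inequality or almost sure estimate of quadratic variation is needed. The proof works under weaker hypotheses than the original one and gives the error $O(n^{\theta})$ for every $\theta>1/3$.
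\end{abstract}

\maketitle

\section{Introduction}

A time series satisfies the almost sure invariance principle (ASIP) when its partial sums can be coupled with sums of independent Gaussian variables so that, along almost every trajectory, the difference is much smaller than the standard deviation. The central limit theorem and the law of the iterated logarithm are among the consequences.

For expanding maps with a spectral gap, the ASIP was proved by Haydn, Nicol, T\"or\"ok and Vaienti \cite{HNTV} for sequential compositions, and in \cite{DFGV} for random ones. Both papers use a theorem of Cuny and Merlev\`ede \cite{CM}, which rests on the Skorokhod embedding for reverse martingales \cite{SH}.

Compositions of Pomeau--Manneville maps with parameters at most $\alpha$ lose memory at a polynomial rate \cite{AHNTV}, and a central limit theorem for them was obtained in \cite{NTV}. Su \cite[Theorem 3.1]{Su} proved the ASIP for Lipschitz observables when the variance grows at least like $n^\gamma$ and
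\begin{equation}\label{su}
\alpha<\frac18,\qquad \gamma>\frac12+\frac{1+2\alpha}{4(1-2\alpha)}.
\end{equation}
He also uses the embedding, and most of his work goes into controlling the embedding times almost surely. Their fluctuation is split into three series, and the third leads to five further terms. These require maximal inequalities, Borel--Cantelli arguments along subsequences, Sprindzuk's theorem and a correlation estimate from \cite{NTV}. A later and longer paper \cite{Su2} treats vector-valued observables and $\alpha<1/2$, with another threshold for $\gamma$. For the weak invariance principle, Fleming-V\'azquez and Wang \cite{FW} have reached $\alpha<1/2$, $\gamma>2\alpha$ using big and small blocks.

Here we prove the ASIP for $\alpha<1/5$ and $\gamma>2/3$. This contains Su's theorem, since \eqref{su} forces $\gamma>3/4$. Our aim is a simple proof, and we do not claim that these ranges are optimal. By duality, it suffices to compare the expectations of Lipschitz functions of the trajectory. Once such a function is smoothed, the comparison is a Taylor expansion, and there are no random times to control. Beyond textbook probability we quote only the loss of memory estimate of \cite{AHNTV}, which is also the starting point of \cite{Su}.

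The ingredients have the following sources. The martingale decomposition is Gordin's \cite{G}, in the form used in \cite{NTV,Su}. Moving a function into the cone by adding a cone element is a device from \cite{LSV,NTV}. The telescoping form of Lindeberg's method follows Dedecker, Merlev\`ede and Rio \cite{DMR09,DMR22}, who also combined Lindeberg's method with Kantorovich duality, block by block, in \cite{DMR13}. Bonnerjee and Karmakar \cite{BK} obtain Gaussian approximations on blocks of a random field by applying Yurinskii's coupling in Haar coordinates, and our dyadic coordinates play the same role. Adding independent noise to dyadic sums is the binary mechanism of differential privacy \cite{CSS,DNPR}, and our indexing of the intervals is Fenwick's \cite{F}. What we add is a weighted smoothing estimate that is uniform in the length of the trajectory (Lemma \ref{smooth}), so that no couplings on separate blocks have to be joined, and a short verification of the condition that Lindeberg's method needs (Lemma \ref{mart}).

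\section{Definitions and notations}

Let $m$ be Lebesgue measure on $([0,1],\B)$. The Pomeau--Manneville map with parameter $\beta\in(0,1)$ is
\[
T_\beta(x)=\begin{cases}x+2^\beta x^{1+\beta},&0\le x\le\frac12,\\ 2x-1,&\frac12<x\le1.\end{cases}
\]
Fix $\alpha\in(0,1)$ and a sequence $0<\beta_k\le\alpha$. Let $T_k=T_{\beta_k}$, and let $P_k$ be its transfer operator, so that $\int g\,P_kf\,dm=\int (g\circ T_k) f\,dm$. Put
\[
T^k=T_k\circ\dots\circ T_1,\qquad P_{k+1}^l=P_l\cdots P_{k+1},\qquad h_k=P_1^k\mathbf 1,
\]
where $P_{k+1}^k$ is the identity. Thus $h_k$ is the density of the law of $T^k$. Let $C_a$ be the cone of continuous integrable functions $f\ge0$ on $(0,1]$ such that
\[
f\text{ is non-increasing},\quad x^{1+\alpha}f\text{ is non-decreasing},\quad f(x)\le ax^{-\alpha}\int f\,dm.
\]

\begin{theorem}[\cite{AHNTV}, as stated in {\cite[Section 1]{NTV}}]\label{memory}
There are $a\ge1$ and $C>0$, depending only on $\alpha$, such that every $P_k$ preserves $C_a$ and
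\[
\|P_{k+1}^{k+n}(f-g)\|_1\le C\,(\|f\|_1+\|g\|_1)\,n^{1-1/\alpha}(\log n)^{1/\alpha}
\]
for all $k\ge0$, $n\ge2$ and $f,g\in C_a$ with $\int f\,dm=\int g\,dm$.
\end{theorem}

In particular $h_k\in C_a$. By the two monotonicity conditions, an element of $C_a$ that vanishes at one point vanishes everywhere, so $h_k>0$.

Write $\E_k$ for conditional expectation given $\B_k=(T^k)^{-1}\B$. These $\sigma$-algebras decrease with $k$. For bounded $g$ and $l\ge k$,
\begin{equation}\label{cond}
\E_l(g\circ T^k)=\frac{P_{k+1}^l(gh_k)}{h_l}\circ T^l,
\end{equation}
as one sees by integrating both sides against a bounded function of $T^l$.

Fix a Lipschitz function $\phi:[0,1]\to\R$ and set
\[
\phi_k=\phi-\int\phi\circ T^k\,dm,\qquad X_k=\phi_k\circ T^k,\qquad S_n=\sum_{k=1}^nX_k,\qquad \Sigma_n^2=\E S_n^2.
\]

\begin{definition}[ASIP, as in \cite{Su}]
The sequence $(X_k)$ satisfies the ASIP if $\Sigma_n\to\infty$ and an extension of $([0,1],\B,m)$ carries independent centered Gaussian variables $G_k$ such that, for some $\epsilon\in(0,1)$,
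\[
S_n-\sum_{k\le n}G_k=o(\Sigma_n^{1-\epsilon})\ \text{ a.s.},\qquad \sum_{k\le n}\E G_k^2=\Sigma_n^2+O(\Sigma_n^{2(1-\epsilon)}).
\]
\end{definition}

\begin{notation}
Constants implied by $\lesssim$ may depend on $\alpha$, $\phi$ and the exponents $q,\eta,\theta$ fixed below. They never depend on time indices or on the dimension $N$.
\end{notation}

\section{The main theorem}

\begin{theorem}[ASIP]\label{main}
Let $\alpha<1/5$ and $\theta>1/3$. On an extension of $([0,1],\B,m)$ there are independent centered Gaussian variables $G_k$ with
\begin{equation}\label{rate}
\E\sup_{n\ge1}n^{-\theta}\Big|S_n-\sum_{k\le n}G_k\Big|<\infty,\qquad \sum_{k\le n}\E G_k^2=\Sigma_n^2+O(1).
\end{equation}
In particular, $(X_k)$ satisfies the ASIP if, for some $\gamma>2/3$, we have $\Sigma_n^2\gtrsim n^\gamma$ for all large $n$.
\end{theorem}

The proof has four steps.

\smallskip\noindent\textbf{First step.} Extend the loss of memory to a class of variables closed under products and conditional expectations.

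\smallskip\noindent\textbf{Second step.} Replace $X_k$ by reverse martingale differences $D_k$, and show that $D_k^2$ also loses memory.

\smallskip\noindent\textbf{Third step.} Compare $(D_k)$ with a Gaussian sequence on smooth test functions.

\smallskip\noindent\textbf{Fourth step.} Pass to Lipschitz test functions, and obtain the coupling by duality.

\smallskip
Since $\alpha<1/5$, we can fix $q>1$ with $4q<1/\alpha-1$. Put $\rho_n=(1+n)^{-q}$. Then $\sum_n\rho_n<\infty$, and Theorem \ref{memory} holds with the rate $\rho_n^4$ for all $n\ge0$. (For $n=0,1$, use that $P_k$ is an $L^1$ contraction.)

\subsection*{Step 1: Regular variables}

For a locally Lipschitz function $u$ on $(0,1]$, let
\[
\|u\|_*=\operatorname*{ess\,sup}_{0<x\le1}\ x^\alpha\big(|u(x)|+x|u'(x)|\big).
\]
Call $Y$ \emph{regular at time $k$} if $Y=g\circ T^k$, where $g$ is locally Lipschitz on $(0,1]$ and
\[
|Y|_k:=\|g\|_\infty+\|gh_k\|_*<\infty.
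\]

\begin{lemma}\label{reg}
We have $|X_k|_k\lesssim1$. If $Y,Z$ are regular at time $k$ and $l\ge k$, then
\[
|YZ|_k\lesssim|Y|_k|Z|_k,\qquad |\E_lY|_l\lesssim|Y|_k,\qquad \|\E_lY-\E Y\|_1\lesssim\rho_{l-k}^4|Y|_k.
\]
\end{lemma}

\begin{proof}
If $f\in C_a$ and $x<y$, then $0\le f(x)-f(y)\le(1-(x/y)^{1+\alpha})f(x)$. So $f$ is locally Lipschitz, $x|f'|\le2f$ almost everywhere, and
\begin{equation}\label{cone}
\|f\|_*\le3a\int f\,dm.
\end{equation}
In particular $\|h_k\|_*\le3a$. The bounds for $X_k$ and $YZ$ now follow from
\[
(\phi_kh_k)'=\phi'h_k+\phi_kh_k',\qquad (g\tilde gh_k)'=g\,(\tilde gh_k)'+\tilde g\,(gh_k)'-g\tilde g\,h_k'.
\]

Next let $w(x)=cx^{-\alpha}$ with $c=2/\alpha$. We claim that $w+u\in C_a$ whenever $\|u\|_*\le1$. The monotonicity conditions hold because
\[
|u'|\le x^{-1-\alpha}\le-w',\qquad |(x^{1+\alpha}u)'|\le2\le(x^{1+\alpha}w)'.
\]
Also $c-1\le x^\alpha(w+u)\le c+1$, so $\int(w+u)\,dm\ge\frac{c-1}{1-\alpha}\ge c+1$. This gives the remaining conditions.

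For $Y=g\circ T^k$, take $u=(g-\E Y)h_k$. Then $\int u\,dm=0$ and $\|u\|_*\le(1+3a)|Y|_k$. By scaling we may assume $(1+3a)|Y|_k=1$. Now $w+u$ and $w$ lie in $C_a$ and have the same integral. By \eqref{cone} and Theorem \ref{memory}, the function
\[
v=P_{k+1}^lu=P_{k+1}^l(w+u)-P_{k+1}^lw
\]
satisfies $\|v\|_*\lesssim1$ and $\|v\|_1\lesssim\rho_{l-k}^4$. By \eqref{cond}, $\E_lY-\E Y=(v/h_l)\circ T^l$. Hence $\|\E_lY-\E Y\|_1=\|v\|_1$ and $|\E_lY|_l\le\|Y\|_\infty+\|v\|_*+3a|\E Y|\lesssim1$.
\end{proof}

\subsection*{Step 2: Decomposition}

Put $H_k=\E_{k+1}S_k$, with $H_0=0$, and $D_k=\E_kS_k-\E_{k+1}S_k$. Then $D_k$ is $\B_k$-measurable and $\E_{k+1}D_k=0$. Since $D_k=X_k+H_{k-1}-H_k$,
\begin{equation}\label{dec}
S_n=D_1+\dots+D_n+H_n,
\end{equation}
and the terms on the right are pairwise orthogonal.

\begin{lemma}\label{mart}
Let $\xi_k=D_k^2-\E D_k^2$. Then
\[
\|H_k\|_4+\|D_k\|_4\lesssim1,\qquad \sum_{l>k}\|\E_l\xi_k\|_{4/3}\lesssim1.
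\]
\end{lemma}

\begin{proof}
If $\|Y\|_\infty\lesssim1$ and $\|Y\|_1\lesssim t^4$, then $\|Y\|_4\lesssim t$ and $\|Y\|_{4/3}\lesssim t^3$. So Lemma \ref{reg} gives $\|\E_lX_i\|_4\lesssim\rho_{l-i}$ for $l\ge i$. Summing over $i\le k$, with $l=k$ and $l=k+1$, proves the first bound.

Fix $k$ and write $D_k=\sum_{i\le k}d_i$, where $d_i=\E_kX_i-\E_{k+1}X_i$. We have $\|d_i\|_\infty\lesssim1$ and $\|d_i\|_1\lesssim\rho_{k-i}^4$. For $i,j\le k$, Lemma \ref{reg} shows that
\[
Y_{ij}:=\E_{k+1}(d_id_j)=\E_{k+1}(\E_kX_i\cdot\E_kX_j)-\E_{k+1}X_i\cdot\E_{k+1}X_j
\]
satisfies $|Y_{ij}|_{k+1}\lesssim1$. Therefore, for $l>k$,
\[
\|\E_lY_{ij}-\E Y_{ij}\|_1\lesssim\min(\rho_{k-i},\rho_{k-j},\rho_{l-k-1})^4.
\]
The first two bounds in the minimum come from $\|Y_{ij}\|_1\le\|d_id_j\|_1$, and the third from Lemma \ref{reg}. As the $Y_{ij}$ are uniformly bounded, it follows that
\[
\|\E_lY_{ij}-\E Y_{ij}\|_{4/3}\lesssim\rho_{k-i}\,\rho_{k-j}\,\rho_{l-k-1}.
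\]
Since $\E_l\xi_k=\sum_{i,j\le k}(\E_lY_{ij}-\E Y_{ij})$, summing over $i$, $j$ and $l$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on the $G_k$ are independent centered Gaussian variables with $\E G_k^2=\E D_k^2$. We write $D^{(N)}=(D_1,\dots,D_N)$ and $G^{(N)}=(G_1,\dots,G_N)$. The task is to choose the joint law of the two sequences.

\subsection*{Step 3: Lindeberg's method}

\begin{lemma}\label{lind}
Let $f:\R^N\to\R$ be smooth with bounded third derivatives, and suppose that $|\partial_k^2\partial_lf|\le c_k$ for $1\le k\le l\le N$. Then
\[
|\E f(D^{(N)})-\E f(G^{(N)})|\lesssim\sum_{k\le N}c_k.
\]
\end{lemma}

\begin{proof}
Only the two laws matter here, so take $(G_k)$ independent of $\B$. For $k<l\le N+1$ let
\[
U_{k,l}=(G_1,\dots,G_{k-1},0,\dots,0,D_l,\dots,D_N)\in\R^N.
\]
For fixed values of the Gaussian variables, $U_{k,l}$ is $\B_l$-measurable. With $e_k$ the $k$th basis vector, the difference to be estimated is $\sum_{k\le N}\Delta_k$, where
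\[
\Delta_k=\E f(U_{k,k+1}+D_ke_k)-\E f(U_{k,k+1}+G_ke_k).
\]
Expand both terms to second order around $U_{k,k+1}$. The linear terms have mean zero, because $\E_{k+1}D_k=0$ and $G_k$ is centered and independent of $U_{k,k+1}$. By Lemma \ref{mart}, $\E|D_k|^3+\E|G_k|^3\lesssim1$. Hence
\[
|\Delta_k|\lesssim\big|\E[\xi_k\,\partial_k^2f(U_{k,k+1})]\big|+c_k.
\]
Now write
\[
\partial_k^2f(U_{k,k+1})=\partial_k^2f(U_{k,N+1})+\sum_{l=k+1}^N\big[\partial_k^2f(U_{k,l})-\partial_k^2f(U_{k,l+1})\big].
\]
The first term is independent of the centered variable $\xi_k$. The $l$th bracket is bounded in absolute value by $c_k|D_l|$, and it is $\B_l$-measurable once the Gaussian variables are fixed. By H\"older's inequality and Lemma \ref{mart},
\[
\big|\E[\xi_k\,\partial_k^2f(U_{k,k+1})]\big|\le c_k\sum_{l>k}\|\E_l\xi_k\|_{4/3}\|D_l\|_4\lesssim c_k.\qedhere
\]
\end{proof}

\subsection*{Step 4: Smoothing and coupling}

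Give $\R^N$ the norm
\[
[z]_N=\max_{n\le N}n^{-\theta}|z_1+\dots+z_n|.
\]
Changing $z_k$ moves all later partial sums, but only one dyadic sum of each length. For this reason we smooth in dyadic coordinates.

\begin{lemma}\label{smooth}
Let $0<\eta<\theta$. If $F:\R^N\to\R$ is $1$-Lipschitz for $[\,\cdot\,]_N$, then there is a smooth $f:\R^N\to\R$ with
\[
|f-F|\lesssim1,\qquad |\partial_i\partial_k\partial_lf|\lesssim(ikl)^{-\eta}\quad(1\le i,k,l\le N).
\]
\end{lemma}

\begin{proof}
Let $\delta=\theta-\eta$. For $j\le N$, let $b_j$ be the largest power of $2$ dividing $j$, and put
\[
I_j=\{j-b_j+1,\dots,j\},\qquad \lambda_j=j^\eta b_j^\delta,\qquad y_j=\frac1{\lambda_j}\sum_{k\in I_j}z_k.
\]
This is an invertible triangular change of coordinates $y=Az$.

The set $\{1,\dots,n\}$ is a disjoint union of intervals $I_j$, $j\le n$, of distinct lengths: remove $I_n$ and continue with $n-b_n$, which is a multiple of $2b_n$. The corresponding weights $\lambda_j$ add up to at most $n^\eta\sum_{r\ge0,\,2^r\le n}2^{r\delta}\lesssim n^\theta$. Thus
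\begin{equation}\label{row}
[z]_N\lesssim\max_j|y_j|.
\end{equation}
On the other hand, each $k$ lies in at most one $I_j$ of each length, and $k\in I_j$ implies $j\ge k$. Thus
\begin{equation}\label{col}
\frac{\partial}{\partial z_k}=\sum_{j:\,k\in I_j}\frac1{\lambda_j}\frac{\partial}{\partial y_j},\qquad \sum_{j:\,k\in I_j}\frac1{\lambda_j}\le k^{-\eta}\sum_{r\ge0}2^{-r\delta}\lesssim k^{-\eta}.
\end{equation}

Fix a smooth probability density $\kappa$ supported in $[-1,1]$. Let $K(t)=\prod_{j\le N}\kappa(t_j)$ and $\Phi=F\circ A^{-1}$. By \eqref{row}, $|\Phi(y-t)-\Phi(y)|\lesssim1$ for $t\in[-1,1]^N$, so $|\Phi*K-\Phi|\lesssim1$.

Let $\partial$ be any partial derivative of order three. Then $\int\partial K=0$. Moreover $\int|\partial K|\lesssim1$, because at most three factors of $K$ are differentiated and the others integrate to $1$. Hence
\[
|\partial(\Phi*K)(y)|=\Big|\int\big(\Phi(y-t)-\Phi(y)\big)\,\partial K(t)\,dt\Big|\lesssim1.
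\]
By \eqref{col}, $f=(\Phi*K)\circ A$ has the required properties.
\end{proof}

We recall the Kantorovich--Rubinstein theorem \cite[Section 11.8]{Du}. If $\mu,\nu$ are probability measures with finite first moments on $\R^N$, equipped with any norm, then there are random vectors $U,V$ with laws $\mu,\nu$ such that
\[
\E\|U-V\|=\sup\Big\{\int F\,d\mu-\int F\,d\nu:\ F\text{ is $1$-Lipschitz}\Big\}.
\]

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix $\eta\in(1/3,\theta)$. By Lemmas \ref{smooth} and \ref{lind}, every $F$ that is $1$-Lipschitz for $[\,\cdot\,]_N$ satisfies
\[
|\E F(D^{(N)})-\E F(G^{(N)})|\lesssim1+\sum_{k\ge1}k^{-3\eta}<\infty.
\]
So $D^{(N)}$ and $G^{(N)}$ have a coupling $\pi_N$ with $\E[D^{(N)}-G^{(N)}]_N\le C$, where $C$ does not depend on $N$.

Regard $\pi_N$ as a measure on $\R^\N\times\R^\N$ by appending zeros. The law of each coordinate is eventually constant in $N$, so $(\pi_N)$ is tight. Any weak limit point $\pi$ is a coupling of the infinite sequences $D=(D_k)$ and $G=(G_k)$. For fixed $M$, the function $[D^{(M)}-G^{(M)}]_M$ is continuous and non-negative. Its mean is at most $C$ under $\pi_N$ for $N\ge M$, and hence under $\pi$. Monotone convergence gives
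\begin{equation}\label{couple}
\E\sup_{n\ge1}n^{-\theta}\Big|\sum_{k\le n}(D_k-G_k)\Big|\le C.
\end{equation}
To realize $\pi$ on an extension of $([0,1],\B,m)$, draw $x$ from $m$, and then draw $G$ from its conditional law under $\pi$ given $D=D(x)$.

By Lemma \ref{mart},
\begin{equation}\label{rem}
\E\sup_{n\ge1}(n^{-\theta}H_n)^4\le\sum_{n\ge1}n^{-4\theta}\,\E H_n^4<\infty.
\end{equation}
The first half of \eqref{rate} follows from \eqref{dec}, \eqref{couple} and \eqref{rem}. The second half follows from the orthogonality in \eqref{dec}, which gives $\Sigma_n^2=\sum_{k\le n}\E G_k^2+\E H_n^2$.

Finally, suppose that $\Sigma_n^2\gtrsim n^\gamma$ with $\gamma>2/3$. Choose $\theta\in(1/3,\gamma/2)$ and $0<\epsilon<1-2\theta/\gamma$. Then $n^\theta=o(\Sigma_n^{1-\epsilon})$, so \eqref{rate} implies the ASIP.
\end{proof}

\section{Applications of Theorem \ref{main}}

\begin{corollary}[Brownian approximation]\label{bm}
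Let $\alpha<1/5$ and $\theta>1/3$. On an extension of $([0,1],\B,m)$ there is a standard Brownian motion $B$ such that $S_n=B_{\Sigma_n^2}+O(n^\theta)$ almost surely.
\end{corollary}

\begin{proof}
Let $\sigma_n^2=\sum_{k\le n}\E G_k^2$. The sequences $(\sum_{k\le n}G_k)_n$ and $(B_{\sigma_n^2})_n$ have the same law, so on a further extension we may take them to be equal. The variables $B_{\Sigma_n^2}-B_{\sigma_n^2}$ are centered Gaussian with bounded variance. They are therefore $O(n^\theta)$ almost surely, by the computation in \eqref{rem}.
\end{proof}

\begin{remark}[Nearby maps and random compositions]
The two applications in \cite[Section 5]{Su} concern maps close to a fixed one, and independent random compositions of finitely many maps. In both, a non-coboundary assumption gives $\Sigma_n^2\gtrsim n$ for large $n$ (almost surely in the random case), by results of \cite{NTV}. With this variance bound, Theorem \ref{main} gives the ASIP for every $\epsilon<1/3$.
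\end{remark}

\end{document}
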